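\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Smooth isometric realization of wave fronts]
{Smooth isometric realization of wave fronts near non-degenerate singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

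\begin{document}

\begin{abstract}
We prove Kossowski's realization theorem for wave fronts without the assumption of real analyticity. More generally, a $C^\infty$ Kossowski metric is induced near a singular point by a $C^\infty$ frontal in the space form of curvature $c$, unless its Gaussian curvature is rationally continuous there with limit at least $c$. This covers cuspidal edges, swallowtails and cuspidal cross caps with non-zero limiting normal curvature, and shows that all of them admit smooth isometric deformations. The exception cannot be removed: some Kossowski metrics of bounded positive curvature are not realizable in $\R^3$ near any singular point. We also prove an analogue of Nash's embedding theorem for Kossowski metrics on closed surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MSUY}, Martins, Saji, Umehara and Yamada continued the study, begun in \cite{SUY}, of the Gaussian curvature $K$ of a front near a non-degenerate singular point $p$. They showed that the smooth $2$-form $K\,d\hat A$ vanishes at $p$ exactly when the limiting normal curvature $\kappa_\nu$ does. They also showed that the product curvature $\kappa_\Pi=\kappa_\nu\kappa_c$ of a cuspidal edge, and its analogue $\mu_\Pi=\kappa_\nu\mu_c$ for a swallowtail, are intrinsic. This Theorema Egregium for singular points raises two converse questions:
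\begin{enumerate}
\item[(i)] which semi-definite metrics are first fundamental forms of fronts?
\item[(ii)] how freely can a front be bent near a singular point?
\end{enumerate}

The candidates in (i) are the \emph{Kossowski metrics} (cf.\ Definition~\ref{def:K}). Kossowski \cite{K} realized such a metric by a front in $\R^3$ when it is real analytic and $K\,d\hat A\ne0$. Naokawa, Umehara and Yamada \cite{NUY} answered (ii) for real analytic cuspidal edges with $\kappa_\nu\neq0$. With Honda \cite{HNUY}, they extended both results to all singular points of real analytic Kossowski metrics, allowing frontals as realizations (see also \cite{HS}). These theorems rest on the Cauchy--Kovalevskaya theorem. To our knowledge, no general realization or deformation theorem was available in the $C^\infty$ category, in which the theory of fronts is formulated.

In this paper we prove such theorems. From now on, `smooth' means $C^\infty$, and $M^3(c)$ is the simply connected space form of curvature $c$. A \emph{realization} of a metric $ds^2$ near $p$ is a smooth map on a neighborhood of $p$ whose first fundamental form is $ds^2$. We define the \emph{lower curvature} $K_-(p)\in[-\infty,\infty)$ as the infimum of the limits of $K$ along curves which reach $p$ transversally to the singular curve. It equals $-\infty$ unless $K\,d\hat A$ has a multiple zero at $p$ along the singular curve. In the terminology of \cite{MSUY}, this exceptional case is that of rationally continuous $K$.

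\begin{introtheorem}\label{thm:A}
Let $p$ be a singular point of a smooth Kossowski metric, and suppose $K_-(p)<c$. Then the metric is realized near $p$ by a smooth frontal $f$ in $M^3(c)$ with $\kappa_\nu(p)\ne0$. In particular, the following hold for every $c$.
\begin{enumerate}
\item If $K\,d\hat A\ne0$ at $p$, then the metric is realized by a smooth front. This front has a cuspidal edge at $p$ if $p$ is of the first kind, and a swallowtail if $p$ is of type $A_3$.
\item If $p$ is of the first kind and $K\,d\hat A$ has a simple zero at $p$ along the singular curve, then the metric is realized by a smooth cuspidal cross cap.
\end{enumerate}
\end{introtheorem}

The next theorem concerns question (ii).

\begin{introtheorem}\label{thm:B}
Under the assumptions of Theorem~\ref{thm:A}, the following hold.
\begin{enumerate}
\item Let $\Gamma$ be a regular curve through $p$ which is not null at $p$. Let $n$ and $\tau$ be smooth functions on $\Gamma$ with $n(p)>0$, and let $m\geq0$. Then there is a realization in $M^3(c)$, with $\kappa_\nu(p)=n(p)$, whose normal curvature and geodesic torsion along $\Gamma$ have the same $m$-jets at $p$ as $n$ and $\tau$.
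\item Let $f_0$ and $f_1$ be realizations in $M^3(c)$ with $\kappa_\nu(p)\ne0$. After composing $f_1$ with a reflection if necessary, they are joined, on a neighborhood of $p$, by a smooth family of realizations with $\kappa_\nu(p)\neq0$.
\end{enumerate}
\end{introtheorem}

Thus \emph{every} smooth cuspidal edge, swallowtail or cuspidal cross cap with $\kappa_\nu(p)\ne0$ can be isometrically deformed near $p$ so that $|\kappa_\nu(p)|$ takes any prescribed positive value. Of the pairs $(\kappa_\nu,\kappa_c)$ and $(\kappa_\nu,\mu_c)$, only the signs and the products found in \cite{MSUY} survive such deformations.

For real analytic metrics no condition on $K_-(p)$ is needed \cite{HNUY}. For smooth metrics, the threshold in Theorem~\ref{thm:A} is sharp.

\begin{introtheorem}\label{thm:C}
For each $\kappa\ge c$, there is a smooth Kossowski metric with a singular point $p$ such that $K$ extends smoothly across the singular curve, $K_-(p)=K(p)=\kappa$, and the metric has no realization in $M^3(c)$ near any of its singular points.
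\end{introtheorem}

Along the singular curve, this metric has the Taylor series of a real analytic Kossowski metric, so the obstruction is not a formal one. A smooth Riemannian metric with no local isometric immersion into $\R^3$ was recently given in \cite{OAI}. That metric is flat to infinite order at the point in question, whereas ours can have positive curvature everywhere.

Since $K_-(p)<\infty$ always holds, Theorem~\ref{thm:A} applies to every Kossowski metric if the target is a small $3$-sphere. Hence Kossowski's axioms are complete:

\begin{introcorollary}\label{cor:D}
Every smooth Kossowski metric is realized near each point by a smooth frontal in a round $3$-sphere, and hence by a smooth map into $\R^4$.
\end{introcorollary}

Finally, a stable version of this corollary gives a global result.

\begin{introtheorem}\label{thm:E}
A smooth Kossowski metric on a closed surface is induced by an injective smooth map into some $\R^N$ if and only if the points of the first kind are dense in its singular set. In that case one can take $N=33$.
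\end{introtheorem}

When $K\,d\hat A\ne0$, the Gauss--Codazzi equations change type across the singular curve. For Riemannian metrics whose curvature changes sign, such equations were solved by Lin \cite{Lin} and Han \cite{Han} with the symmetric positive systems of Friedrichs \cite{Fr} (see also \cite{HK}). In that setting one is free to make the asymptotic direction transversal to the curve where the type changes. Here this direction is the null direction of the metric, and at a swallowtail it is tangent to that curve. At a cuspidal cross cap, two curves of type change cross. Our main observation (Lemma~\ref{lem:positive}) is that, in suitable unknowns, a single positivity property holds in all of these cases. We combine it with a variant of the local existence theorem of Chen, Clelland, Slemrod, Wang and Yang \cite{CCSWY}, which is proved in the appendix.

We do not decide which metrics with $K_-(p)\ge c$ are realizable, nor do we construct fronts with $\kappa_\nu(p)=0$. We have not tried to minimize $N$.

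\section{Kossowski metrics}\label{sec:prelim}

We use the following form of Kossowski's definition (cf.\ \cite{HHNSUY} and \cite[Section~1]{HNUY}).

\begin{defi}\label{def:K}
Let $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$ be a smooth positive semi-definite metric on a surface $\Sigma^2$. A point where it is not definite is called \emph{singular}. We call $ds^2$ a \emph{Kossowski metric} if, for each singular point $p$,
\begin{enumerate}
\item[(a)] $EG-F^2=\lambda^2$ near $p$, where $\lambda$ is smooth and $d\lambda(p)\ne0$, and
\item[(b)] the null space at $p$ is a line, and $E_v=2F_u$ holds at $p$ in some (equivalently, any) coordinate system in which $\partial_v$ is null at $p$.
\end{enumerate}
\end{defi}

The first fundamental form of a frontal with only non-degenerate singular points is a Kossowski metric \cite{K,HHNSUY}. By (a), the singular set is a regular curve $\gamma(t)$. Let $\eta(t)$ be a non-vanishing null vector field along it. The point $\gamma(0)$ is of the \emph{first kind} if $\det(\gamma',\eta)\neq0$ at $t=0$, and of \emph{type $A_3$} if this function has a simple zero there.

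The coordinates in the next lemma are the K-orthogonal coordinates of \cite{HNUY}, up to normalization. We recall their construction because we need to choose $\partial_u$.

\begin{lem}\label{lem:coord}
Let $\boldsymbol x\in T_p\Sigma^2$ be a vector of positive length. Then there are coordinates $(u,v)$ centered at $p$ such that $\partial_u=\boldsymbol x$ at $p$ and
\begin{equation}\label{eq:metric}
 ds^2=a^2du^2+b^2dv^2,\qquad a>0,\qquad a_v=-kb,
\end{equation}
where $a$, $b$ and $k$ are smooth functions.
\end{lem}

\begin{proof}
Start with coordinates $(x,y)$ centered at $p$ such that $\partial_x=\boldsymbol x$ at $p$. The vector field $\eta:=\partial_y-(F/E)\partial_x$ is orthogonal to $\partial_x$ and has squared length $\lambda^2/E$. Define $u$ by $du(\eta)=0$ and $u(x,0)=x$, and set $v:=y$. Then $\partial_v=\eta$ and $\partial_u$ is proportional to $\partial_x$, so the metric is diagonal with $b=\lambda/\sqrt E$. On $\{b=0\}$ we have $db\neq0$ by (a) and $a_v=0$ by (b). Hence $a_v$ is divisible by $b$.
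\end{proof}

The sign of $b$ is at our disposal. In these coordinates we set
\begin{equation}\label{eq:Omega}
 \lambda:=ab,\qquad l:=b_u/a,\qquad \Omega:=k_v-l_u,\qquad \Omega_c:=\Omega-c\lambda .
\end{equation}
Then $K=\Omega/\lambda$ at regular points. In other words, $K\,d\hat A=\Omega\,du\wedge dv$, where $d\hat A:=\lambda\,du\wedge dv$.

\begin{exa}
Any smooth functions $k$ and $b$ with $db(0)\ne0$ define a Kossowski metric near the origin by $a:=1-\int_0^vkb\,dv$. If $b=v$, the origin is of the first kind. If $b=u+v^2$, it is of type $A_3$. If $b=u$, the whole singular curve is null, as for a cone. In these three cases $\Omega(0)=k_v(0)$, so Theorem~\ref{thm:A} gives a front whenever $k_v(0)\ne0$.
\end{exa}

\begin{defi}
The \emph{lower curvature} at a singular point $p$ is
\[
 K_-(p):=\inf_\sigma\ \lim_{t\downarrow0}K(\sigma(t)),
\]
where $\sigma$ runs over the smooth curves with $\sigma(0)=p$ and $d\lambda(\sigma'(0))\ne0$. At a regular point we set $K_-(p):=K(p)$.
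\end{defi}

Let $p$ be singular. If $\Omega(p)\ne0$, then $K_-(p)=-\infty$. If $\Omega(p)=0$, the limit above equals $d\Omega(\sigma'(0))/d\lambda(\sigma'(0))$. So $K_-(p)=-\infty$ unless $\Omega$ and $d\Omega\wedge d\lambda$ both vanish at $p$, and in that case $d\Omega=K_-(p)\,d\lambda$ at $p$.

\begin{lem}\label{lem:cases}
If $K_-(p)<c$, then the coordinates in \eqref{eq:metric} and the sign of $b$ can be chosen so that one of the following holds at $p$:
\begin{enumerate}
\item[\rm(I)] $b=0$, $b_u>0$ and $\Omega_c\ne0$,
\item[\rm(II)] $b=0$, $b_u>0$, $\Omega_c=0$ and $(\Omega_c)_u<0$,
\item[\rm(III)] $b>0$ and $\Omega_c<0$.
\end{enumerate}
\end{lem}

\begin{proof}
A regular point gives (III). At a singular point, take $\boldsymbol x$ neither null nor tangent to the singular curve. If $\Omega(p)=0$, we also require $d\Omega(\boldsymbol x)/d\lambda(\boldsymbol x)<c$, which is a non-empty open condition independent of coordinates. Apply Lemma~\ref{lem:coord}, and choose the sign of $b$ so that $b_u(p)>0$.
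\end{proof}

Let $f$ be a realization of \eqref{eq:metric} in $M^3(c)$. Since $f_v$ vanishes on $\{b=0\}$, we can write $f_u=ae_1$ and $f_v=be_2$ with smooth vector fields $e_1,e_2$ along $f$. They are orthonormal by continuity. Thus \emph{every realization is a frontal}, that is, it has a smooth unit normal vector field $\nu$. With the Levi-Civita connection $\nabla$ of $M^3(c)$, we write
\begin{equation}\label{eq:forms}
\begin{gathered}
 \inner{\nabla e_1}{e_2}=k\,du+l\,dv,\\
 \inner{\nabla e_1}{\nu}=A\,du+B\,dv,\qquad
 \inner{\nabla e_2}{\nu}=C\,du+D\,dv .
\end{gathered}
\end{equation}
Apart from $a_v=-kb$ and $b_u=al$, the structure equations of the frame $(f;e_1,e_2,\nu)$ are
\begin{equation}\label{eq:GC}
\begin{aligned}
 aB&=bC, & AD-BC&=\Omega_c,\\
 B_u-A_v&=kD-lC,\qquad & D_u-C_v&=lA-kB .
\end{aligned}
\end{equation}
Conversely, by the Frobenius theorem, a smooth solution of \eqref{eq:GC} on a disc and an initial frame at $p$ determine a unique realization. It depends smoothly on parameters if the solution and the initial frame do.

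At a singular point, the limiting normal curvature of \cite{MSUY} is
\[
 \kappa_\nu=\inner{\nabla_{\partial_u}f_u}{\nu}/|f_u|^2=A/a ,
\]
and $f$ is a front if and only if $\nabla_{\partial_v}\nu\ne0$. The type of the singularity is recognized as follows.

\begin{fact}[\cite{KRSUY,FSUY}, see {\cite[Section 1]{MSUY}}]\label{fact:criteria}
Let $p=\gamma(0)$ be a non-degenerate singular point of a frontal $f$. It is a cuspidal edge {\rm(}resp.\ a swallowtail{\rm)} if and only if $f$ is a front at $p$ and $p$ is of the first kind {\rm(}resp.\ of type $A_3${\rm)}. It is a cuspidal cross cap if and only if it is of the first kind and $\det\bigl((f\circ\gamma)',\nu,\nabla_\eta\nu\bigr)$ has a simple zero at $t=0$.
\end{fact}

\begin{lem}\label{lem:type}
Let $f$ be a realization with $\kappa_\nu(p)\ne0$. Then $f$ is a front at $p$ if and only if $\Omega(p)\ne0$. If $p$ is of the first kind and $\Omega\circ\gamma$ has a simple zero there, then $p$ is a cuspidal cross cap.
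\end{lem}

\begin{proof}
On the singular curve, \eqref{eq:GC} gives $B=0$ and $\nabla_{\partial_v}\nu=-De_2=-(\Omega/A)e_2$. At points of the first kind, $(f\circ\gamma)'$ is a non-zero multiple of $e_1$. So the determinant in Fact~\ref{fact:criteria} is a non-vanishing multiple of $\Omega\circ\gamma$.
\end{proof}

We shall need one more consequence of \eqref{eq:GC}. Suppose that $b=v$, and that $a=1$ and $k=0$ on the $u$-axis. Then $l=0$ and $B=vC/a$, so the third equation gives $A_v=0$ on that axis. Differentiating the second equation, we get
\begin{equation}\label{eq:identity}
 AD_v-C^2=(\Omega_c)_v\qquad\text{on }\{v=0\}.
\end{equation}

\begin{exa}
Let $c=0$, $b=v$ and $a=1-uv^3/3-v^4/8$. Then $\Omega=u+v$, and Theorem~\ref{thm:A} gives a cuspidal cross cap. By \eqref{eq:identity}, every realization has $A(0)\ne0$, and so is not a front. Thus `frontal' cannot be replaced by `front' in the first assertion of Theorem~\ref{thm:A}.
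\end{exa}

\section{Local realizations and their deformations}\label{sec:local}

If $A\ne0$, we can choose $\nu$ so that $A>0$. We introduce the unknown $U=(q,z)^{\mathsf T}$ by $A=e^z$ and $C=qe^z$, and set
\[
 \beta:=b/a,\qquad \zeta:=\Omega_c\,e^{-2z}.
\]
The first line of \eqref{eq:GC} says that $B=\beta qe^z$ and $D=(\zeta+\beta q^2)e^z$. After division by $e^z$, the second line becomes
\begin{align*}
 &-z_v+\beta q_u+\beta qz_u+(\beta_u+l)q-k(\zeta+\beta q^2)=0,\\
 &-q_v-qz_v+2\beta qq_u+(\beta q^2-\zeta)z_u+(\Omega_c)_ue^{-2z}+\beta_uq^2-l+k\beta q=0 .
\end{align*}
We subtract $q$ times the first equation from the second. Then \eqref{eq:GC} with $A>0$ is equivalent to
\begin{equation}\label{eq:system}
 \E(U):=JU_v+SU_u+P=0,
\end{equation}
where
\begin{equation}\label{eq:coeff}
\begin{gathered}
 J=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
 S=\begin{pmatrix}\beta&\beta q\\ \beta q&-\zeta\end{pmatrix},\\
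 P=\begin{pmatrix}(\beta_u+l)q-k(\zeta+\beta q^2)\\
 (\Omega_c)_ue^{-2z}+(1+q^2)(k\beta q-l)+kq\zeta\end{pmatrix}.
\end{gathered}
\end{equation}

We first consider general systems of the form \eqref{eq:system}, with a parameter $s$ in a torus $\mathbb T^d$ $(d\ge0)$. We write $x=(u,v)$ and $y=(x,s)$. The matrix $J$ is constant and symmetric, $S=S(y,U)$ is symmetric, and $S$ and $P=P(y,U)$ are smooth for $x$ near $0$. The linearization of $\E$ at a smooth function $U^0(y)$ has the form
\[
 J\partial_v+S^0(y)\,\partial_u+T^0(y),\qquad S^0(y):=S(y,U^0(y)).
\]

\begin{defi}
The system is \emph{positive at $U^0$} if, for each $s$, there are real numbers $\alpha_1,\alpha_2,\mu_1,\mu_2$ such that the matrices
\begin{equation}\label{eq:positive}
 S^0_u+\alpha_1S^0+\alpha_2J,\qquad
 \sym T^0-\tfrac12S^0_u+\mu_1S^0+\mu_2J
\end{equation}
are positive definite at $y=(0,s)$. Here $\sym$ denotes the symmetric part.
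\end{defi}

The following proposition is proved in the appendix.

\begin{prop}\label{prop:pde}
Suppose that the system is positive at $U^0$. Then there is a neighborhood $\V$ of $0\in\R^2$ with the following property. For each $m\geq0$ and $\varepsilon>0$, there are $m'$ and $\varepsilon'>0$ such that, if $h\in C_c^\infty(\V\times\mathbb T^d)$ and $\|h\|_{C^{m'}}<\varepsilon'$, then
\[
 \E(U)=\E(U^0)+h,\qquad \|U-U^0\|_{C^m}<\varepsilon
\]
has a smooth solution $U$ on $\V\times\mathbb T^d$. It satisfies $U(\cdot,s)=U^0(\cdot,s)$ for each $s$ with $h(\cdot,s)=0$. Moreover, the same $\V$, $m'$ and $\varepsilon'$ serve for all systems of this form whose coefficients $S,P$ are sufficiently $C^\infty$-close to the given ones.
\end{prop}

\begin{cor}\label{cor:flat}
Suppose in addition that $\E(U^0)$ vanishes to infinite order on $\{x=0\}$. Then, for each $m$ and $\varepsilon$, the equation $\E(U)=0$ has a smooth solution near $\{0\}\times\mathbb T^d$ with $\|U-U^0\|_{C^m}<\varepsilon$. Given finitely many $s$ for which $U^0(\cdot,s)$ is already a solution near $0$, we can require $U(\cdot,s)=U^0(\cdot,s)$ for these $s$.
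\end{cor}

\begin{proof}
Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$. Then $h:=-\chi(x/\delta)\,\E(U^0)$ tends to $0$ in $C^\infty$ as $\delta\to0$, so Proposition~\ref{prop:pde} applies for small $\delta$.
\end{proof}

We return to the Gauss--Codazzi equations.

\begin{lem}\label{lem:positive}
In each of the cases {\rm(I)}, {\rm(II)} and {\rm(III)}, the system \eqref{eq:system} with coefficients \eqref{eq:coeff} is positive at every smooth $U^0$.
\end{lem}

\begin{proof}
We write $U^0=(q,z)^{\mathsf T}$ and compute at $p$, modulo the linear span of $S^0$ and $J$. Multiples of $J$ remove all off-diagonal entries. In case (III), the span contains the positive definite matrix $\diag(\beta,-\zeta)$, and there is nothing more to prove.

In cases (I) and (II) we have $\beta=0$, $l=\beta_u>0$ and $S^0=\diag(0,-\zeta)$. Put $\sigma:=-(\Omega_c)_ue^{-2z}$. The diagonal entries of $S^0_u$ are
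\[
 \beta_u\quad\text{and}\quad \sigma+2\zeta z_u .
\]
The matrix $T^0$ is the derivative of $S(y,U)U^0_u+P(y,U)$ with respect to $U$ at $U^0$. Its diagonal entries are
\[
 \beta_u+l=2\beta_u\quad\text{and}\quad 2\sigma+2\zeta(z_u-kq).
\]
Hence, modulo $S^0$ and $J$,
\[
 S^0_u\equiv\diag(\beta_u,\sigma),\qquad
 \sym T^0-\tfrac12S^0_u\equiv\tfrac32\diag(\beta_u,\sigma).
\]
In case (II) we have $\sigma>0$. In case (I) we have $\zeta\ne0$, so a multiple of $S^0$ makes the second diagonal entry positive.
\end{proof}

Approximate solutions are obtained as follows. Let $\Gamma$ be a curve $v=g(u)$ through a singular point $p$. In the coordinates $(u,w)$ with $w:=v-g(u)$, the coefficient of $U_w$ in \eqref{eq:system} is $J-g'S$. Its determinant at $p$ is $-1$, whatever the value of $U$. Hence any smooth Cauchy data on $\Gamma$, depending smoothly on $s$, determine near $p$ a unique solution as a formal power series in $w$. By Borel's lemma, there is a smooth $U^0$ with these Cauchy data such that $\E(U^0)$ vanishes to infinite order on $\Gamma$. We call it a \emph{formal solution}. The same holds at a regular point when $g=0$.

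\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:D}]
Take coordinates as in Lemma~\ref{lem:cases}, and a formal solution with arbitrary Cauchy data on the $u$-axis. By Lemma~\ref{lem:positive} and Corollary~\ref{cor:flat}, the system \eqref{eq:system} has a smooth solution near $p$. It gives a realization with $A>0$. The assertions (1) and (2) follow from Lemma~\ref{lem:type} and Fact~\ref{fact:criteria}. The construction applies equally at regular points. Choosing $c>\max\{K_-(p),0\}$, we get Corollary~\ref{cor:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the same coordinates.

(1) Since $\partial_v$ is null at $p$, the curve $\Gamma$ is a graph $v=g(u)$. By \eqref{eq:forms}, the normal curvature and the geodesic torsion along $\Gamma$ are
\[
 \frac{a(A+Bg')+bg'(C+Dg')}{a^2+(bg')^2},\qquad
 \frac{a(C+Dg')-bg'(A+Bg')}{a^2+(bg')^2},
\]
for a suitable orientation. They are smooth functions of $u$ and $U|_\Gamma$. At $p$ they reduce to $e^z/a$ and $(qe^z+g'\Omega_ce^{-z})/a$, which define a diffeomorphism from the $(q,z)$-plane onto $(0,\infty)\times\R$. By the implicit function theorem, $n$ and $\tau$ correspond to smooth Cauchy data $U_*$ on $\Gamma$. It suffices to find a solution whose restriction to $\Gamma$ has the same $m$-jet at $p$ as $U_*$.

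Identify the space of $\R^2$-valued polynomials in $u$ of degree at most $m$ with $\R^d$, and regard its closed unit ball $\mathbb B$ as a subset of a torus $\mathbb T^d$. Extend the family of Cauchy data $U_*+s$ $(s\in\mathbb B)$ smoothly to $\mathbb T^d$, and apply Corollary~\ref{cor:flat} to the corresponding formal solution. We obtain solutions $U(\cdot,s)$ whose restrictions to $\Gamma$ have $m$-jets $j^mU_*+s+e(s)$, where $e:\mathbb B\to\mathbb B$ is continuous. By Brouwer's fixed point theorem, $s+e(s)=0$ for some $s$.

(2) Choose the unit normals of $f_0$ and $f_1$ so that $A>0$, and let $U_0$ and $U_1$ be the corresponding solutions of \eqref{eq:system}. Take a smooth function $\varpi$ on $\R/4\boldsymbol Z$ with $\varpi(s)=s$ on $[0,1]$. Let $\tilde U$ be a formal solution with Cauchy data $(1-\varpi)U_0+\varpi U_1$ on the $u$-axis. The differences $U_i-\tilde U(\cdot,i)$ $(i=0,1)$ vanish to infinite order on that axis. So
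\[
 U^0:=\tilde U+(1-\varpi)\bigl(U_0-\tilde U(\cdot,0)\bigr)+\varpi\bigl(U_1-\tilde U(\cdot,1)\bigr)
\]
is again a formal solution, and $U^0(\cdot,i)=U_i$. Corollary~\ref{cor:flat} gives a smooth family of solutions from $U_0$ to $U_1$. After a reflection if necessary, the frames of $f_0$ and $f_1$ at $p$ are joined by a smooth path of frames. Integrating with these initial frames, we get the required family.
\end{proof}

\section{Metrics without realizations}\label{sec:non}

When $K$ is bounded and greater than $c$, the system \eqref{eq:system} at a point of the first kind is modelled on the Mizohata operator $\partial_v+iv\partial_u$, which is not locally solvable. We adapt the argument with a sequence of discs that is used for this operator in \cite{Ni}. To make the problem linear we use a classical remark of Cohn-Vossen: the difference of two isometric surfaces is an infinitesimal bending of their mean.

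Fix $\kappa\ge c$, and define a real analytic function $a_0(u,t)$ by
\[
 \partial_t^2a_0+(\kappa+u^2)a_0=0,\qquad a_0(u,0)=1,\qquad\partial_ta_0(u,0)=0 .
\]
Near the origin, $g_0:=a_0^2\,du^2+dt^2$ is a Riemannian metric of curvature $\kappa+u^2$. Let $\{u_n\}$ be a dense sequence in $[-1,1]$, and put $t_n:=4^{-n}$. Let $\Delta_n$ be the closed disc in the $(u,t)$-plane with center $(u_n,t_n)$ and radius $t_n/4$. These discs lie in disjoint horizontal strips.

Choose smooth functions $\varphi_n\ge0$, not identically zero and supported in the interior of $\Delta_n$, and set $\varphi:=\sum_n\varphi_n$. We define
\begin{equation}\label{eq:bad}
 ds^2:=\begin{cases}
 \bigl(a_0(u,v^2/2)^2+\varphi(u,v^2/2)\bigr)du^2+v^2dv^2&(v>0),\\
 a_0(u,v^2/2)^2\,du^2+v^2dv^2&(v\le0).
 \end{cases}
\end{equation}
If the $\varphi_n$ tend to $0$ fast enough, then $ds^2$ is smooth. It agrees to infinite order on the $u$-axis with the pull-back of $g_0$ by $t=v^2/2$. Hence it is a Kossowski metric near the origin, with $b=v$, and with $a=1$ and $k=0$ on the $u$-axis. Its curvature extends smoothly across that axis, and $K(u,0)=\kappa+u^2$.

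\begin{fact}[F. and M. Riesz, see \cite{Du}]\label{fact:Riesz}
Let $\Phi$ be holomorphic on a Jordan domain with rectifiable boundary, and continuous on its closure. If $\Phi$ vanishes on a subset of the boundary of positive length, then $\Phi\equiv0$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $f$ realizes \eqref{eq:bad} in $M^3(c)$ near a singular point $p_*=(u_*,0)$. Moving $p_*$ slightly, we may assume $u_*\ne0$, so that $K(p_*)>c$. If $c\ne0$, we regard $M^3(c)$ as lying in the quadric $\inner{x}{x}=1/c$ of the Euclidean or Lorentz--Minkowski $4$-space.

\emph{Step 1: the mean of the two sheets.}
Write $f=X+Y$, where $X$ is even in $v$ and $Y$ is odd. By Whitney's theorem on even functions \cite{W}, $X$ is a smooth function of $u$ and $t=v^2/2$. We extend it smoothly to $t<0$. Since $f_v=ve_2$, the derivative $X_t$ is the even part of $e_2$. Therefore
\[
 X=f,\qquad X_u=e_1,\qquad X_t=e_2,\qquad X_{tt}=(e_2)_{vv}\qquad\text{on }\{t=0\}.
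\]
Put $\nu_*:=\nu(p_*)$. Near $p_*$, the vectors $X_u,X_t,\nu_*$, together with $X$ if $c\ne0$, form a basis of the ambient vector space. The $\nu_*$-components of the second derivatives of $X$ define a smooth quadratic form $Q$, which does not depend on the choice of coordinates. Since $l=0$, we have $(e_2)_v=D\nu-cvf$. Hence
\[
 Q=A\,du^2+2C\,du\,dt+D_v\,dt^2\qquad\text{at }p_* .
\]
By \eqref{eq:identity}, its determinant is $(\Omega_c)_v=K(p_*)-c>0$. So $Q$ is definite near $p_*$, and has a smooth isothermal complex coordinate $w$. Then $X_{\bar w\bar w}$ has no $\nu_*$-component, that is,
\begin{equation}\label{eq:Xww}
 X_{\bar w\bar w}=r_1X_{\bar w}+r_2X_w+r_3X
\end{equation}
with smooth functions $r_j$, where $r_3=0$ if $c=0$.

\emph{Step 2: a $\bar\partial$-equation.}
Using $v=\sqrt{2t}$, we regard $Y$ as a function of $(u,t)$ for $t\geq0$. It is continuous, smooth for $t>0$, and zero for $t=0$. The maps $X+Y$ and $X-Y$ induce the metrics $g_0+\varphi\,du^2$ and $g_0$, respectively. So
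\[
 4\inner{dX}{dY}=\varphi\,du^2 .
\]
If $c\ne0$, both maps take values in the quadric, and so $\inner XY=0$. We extend the inner product complex bilinearly and set $\xi:=\inner{X_{\bar w}}{Y}$. By \eqref{eq:Xww},
\[
 \xi_{\bar w}=r_1\xi+r_2\bar\xi+\tfrac14(u_{\bar w})^2\varphi .
\]

We work on a rectangle $\mathcal R:=I\times(0,2t_N)$, where $I$ is a small open interval about $u_*$ and $N$ is so large that $6t_N<|I|$. As in the similarity principle of Bers and Vekua \cite{V}, write $r_1\xi+r_2\bar\xi=r\xi$ with $r$ bounded and measurable on $\mathcal R$, and extend $r$ by zero. Its Cauchy transform $\omega$ is continuous, lies in $W^{1,2}_{\rm loc}$, and satisfies $\omega_{\bar w}=r$. Thus $\Phi:=e^{-\omega}\xi$ is continuous on $\overline{\mathcal R}$, vanishes on $\{t=0\}$, and satisfies
\begin{equation}\label{eq:dbar}
 \Phi_{\bar w}=\tfrac14e^{-\omega}(u_{\bar w})^2\varphi\qquad\text{on }\mathcal R
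\end{equation}
in the sense of distributions. In particular, $\Phi$ is holomorphic in $w$ on the connected open set $\mathcal O:=\mathcal R\setminus\bigcup_{n\ge N}\Delta_n$.

\emph{Step 3: the contradiction.}
The intervals $|u-u_n|<2t_n$ $(n\ge N)$ have total length less than $|I|$. So, for small $\delta>0$, there is a compact set $Z\subset I$ of positive measure which misses these intervals, has diameter less than $\delta$, and lies at distance more than $\delta$ from $\partial I$. The set
\[
 \{(u,t)\,;\ \operatorname{dist}(u,Z)<t<\delta\}
\]
is a Jordan domain with rectifiable boundary, and this boundary contains $Z\times\{0\}$. The domain lies in $\mathcal O$, because $t\le5t_n/4$ and $\operatorname{dist}(u,Z)\ge7t_n/4$ on $\Delta_n$. By Fact~\ref{fact:Riesz}, $\Phi$ vanishes on this domain, and hence on $\mathcal O$.

Infinitely many discs $\Delta_n$ lie in $\mathcal R$. For each of them, \eqref{eq:dbar} now gives
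\[
 \int_{\Delta_n}e^{-\omega}(u_{\bar w})^2\varphi_n\,dw\wedge d\bar w=0 .
\]
The function $e^{-\omega}(u_{\bar w})^2$ is continuous and nowhere zero on $\overline{\mathcal R}$. For large $n$, its values on $\Delta_n$ therefore lie in an open half-plane bounded by a line through $0$. Since $\varphi_n\ge0$ and $\varphi_n\not\equiv0$, this is a contradiction.
\end{proof}

\section{Global realizations}\label{sec:global}

Let $ds^2$ be a Kossowski metric on $\Sigma^2$. We denote by $\A$ the class of smooth functions, defined on open subsets of $\Sigma^2$, whose differentials annihilate all null vectors. In the coordinates \eqref{eq:metric}, $\psi\in\A$ means that $\psi_v$ is divisible by $b$. A smooth function of finitely many members of $\A$ again belongs to $\A$. The following is the stable version of Corollary~\ref{cor:D}.

\begin{prop}\label{prop:stable}
Each $p\in\Sigma^2$ has a neighborhood $\U_p$ with the following property. If $\psi_1,\dots,\psi_r\in\A$ are defined on $\Sigma^2$, then
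\[
 ds^2_\varepsilon:=ds^2-\varepsilon^2\sum_j d\psi_j^2
\]
is induced on $\U_p$ by a smooth map into $\R^4$ for all sufficiently small $\varepsilon$.
\end{prop}

\begin{proof}
Choose $c>\max\{K_-(p),0\}$, coordinates as in Lemma~\ref{lem:cases}, and a solution $U^0$ of \eqref{eq:system} near $p$. By Lemma~\ref{lem:positive}, Proposition~\ref{prop:pde} gives a neighborhood $\V$. Fix $\chi\in C_c^\infty(\V)$ equal to $1$ on a disc about $0$, and let $\U_p$ be a smaller concentric disc. These choices do not depend on the $\psi_j$.

For $\psi\in\A$, the coefficients of $d\psi^2$ satisfy $E_v=2\psi_u\psi_{uv}=2F_u$ on $\{b=0\}$. Moreover, the determinant of $ds^2_\varepsilon$ is $b^2$ times a smooth function of $(\varepsilon,u,v)$, which is positive for small $\varepsilon$. So $ds_\varepsilon^2$ is a Kossowski metric near $\overline\V$. The construction in Lemma~\ref{lem:coord}, started from $(u,v)$, gives coordinates for it which depend smoothly on $\varepsilon$ and reduce to $(u,v)$ at $\varepsilon=0$.

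The corresponding systems $\E_\varepsilon$ converge to $\E$ in $C^\infty$, and so $h:=-\chi\,\E_\varepsilon(U^0)$ tends to $0$. By the last assertion of Proposition~\ref{prop:pde}, the equation $\E_\varepsilon(U)=0$ has a solution on the disc where $\chi=1$. For small $\varepsilon$, this disc, read in the new coordinates, contains $\U_p$. We thus get a realization on $\U_p$ in $M^3(c)\subset\R^4$.
\end{proof}

We patch these maps by Nash's twisting construction (cf.\ \cite{Nash} and \cite[Section~3.1]{Gr}).

\begin{proof}[Proof of Theorem~\ref{thm:E}]
If the points of the first kind are not dense, the singular set contains a null arc. Any map inducing $ds^2$ is constant on this arc, and so is not injective.

Conversely, suppose that they are dense. In the coordinates \eqref{eq:metric}, $b$ then vanishes on no segment of a $v$-line. Hence
\[
 \pi(u,v):=\Bigl(u,\int_0^vb(u,v')^2\,dv'\Bigr)
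\]
is injective, and so is a homeomorphism onto an open subset of $\R^2$. Its components belong to $\A$. Composing $\pi$ with bump functions on $\R^2$, we see that $\A$ contains bump functions with arbitrarily small support about any point.

Since $\Sigma^2$ is a closed surface, it is covered by three open sets $O_1,O_2,O_3$, each of which is a finite disjoint union of open sets as small as we like. We require each of these small sets to be relatively compact in some $\U_p$ on which a map $\pi$ is defined. Using the bump functions above, we find $\chi_i\in\A$, compactly supported in $O_i$, such that $\sum_i\chi_i^2=1$. Translating the images of the maps $\pi$ apart, we get injective maps $\pi_i:O_i\to\R^2$ with components in $\A$. Then
\[
 H:=(\chi_i,\ \chi_i\pi_i)_{i=1,2,3}:\Sigma^2\to\R^9
\]
is smooth and injective, and its components belong to $\A$.

By Proposition~\ref{prop:stable}, for small $\varepsilon>0$ the metric
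\[
 ds^2_\varepsilon:=ds^2-\varepsilon^2\inner{dH}{dH}-4\varepsilon^2\sum_id\chi_i^2
\]
is induced on each $O_i$ by a smooth map $f_i:O_i\to\R^4$. The map
\[
 \Theta(x_1,\dots,x_4):=\varepsilon\bigl(\cos(x_j/\varepsilon),\sin(x_j/\varepsilon)\bigr)_{j=1,\dots,4}
\]
is an isometric immersion of $\R^4$ into $\R^8$ with $|\Theta|=2\varepsilon$. So $F_i:=\chi_i\cdot(\Theta\circ f_i)$, extended by zero, induces $\chi_i^2\,ds_\varepsilon^2+4\varepsilon^2d\chi_i^2$. Therefore
\[
 (\varepsilon H,F_1,F_2,F_3):\Sigma^2\to\R^{33}
\]
is injective and induces $ds^2$.
\end{proof}

\appendix
\section*{Appendix: Local solvability of positive systems}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Proposition~\ref{prop:pde}. The energy method is that of Friedrichs \cite{Fr}, and the idea of extending a local system to the whole space is taken from \cite{CCSWY}. The theorem in \cite{CCSWY} assumes positivity of the derivatives of the coefficients in all directions. We assume it only in the $u$-direction, and we also need parameters and uniformity. As our system is quasilinear, a simple iteration replaces the Nash--Moser theorem.

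\emph{Step 1: normalization.}
The conditions on $\alpha_i$ and $\mu_i$ in \eqref{eq:positive} are open and convex. By a partition of unity, we can take these numbers to be smooth functions of $s$.

We replace $u$ by the new coordinate $u+\alpha_1u^2/2+\alpha_2uv$. This keeps $J$ and $T^0$, and replaces $S$ by $(1+\alpha_1u+\alpha_2v)S+\alpha_2uJ$. At $x=0$, it keeps $S^0$ and adds $\alpha_1S^0+\alpha_2J$ to $S^0_u$. After replacing $\mu_i$ by $\mu_i+\alpha_i/2$, we may thus assume $\alpha_1=\alpha_2=0$.

Next we put $U=U^0+e^{\mu_1u+\mu_2v}W$ and divide the equation by the exponential. This adds $\mu_1S^0+\mu_2J$ to $T^0$. Using Taylor's formula and renaming $S$ and $h$, we arrive at
\begin{equation}\label{eq:W}
 JW_v+S(y,W)W_u+T(y,W)W=h .
\end{equation}
Here, for some $\theta,\delta>0$, we have
\begin{equation}\label{eq:theta}
 S_u(y,0)\ge4\theta,\qquad \sym T(y,0)-\tfrac12S_u(y,0)\ge4\theta\qquad(|u|,|v|\le3\delta).
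\end{equation}
We take $\V$ so that $\V\times\mathbb T^d$ lies in $\{|u|,|v|<\delta\}$ in the new coordinates.

\emph{Step 2: extension.}
Let $\rho:\R\to[-3\delta,3\delta]$ be a smooth function with $0\le\rho'\le1$, which is the identity on $[-2\delta,2\delta]$ and is constant near $\pm\infty$. Put $y^\rho:=(\rho(u),\rho(v),s)$. Let $\chi(x)$ be a cut-off function supported in $(-2\delta,2\delta)^2$ and equal to $1$ on $[-\delta,\delta]^2$. For a function $V$ on $\R^2\times\mathbb T^d$, set
\[
 S^V(y):=S(y^\rho,\chi V),\qquad T^V(y):=T(y^\rho,\chi V),\qquad L_V:=J\partial_v+S^V\partial_u+T^V .
\]
It suffices to solve $L_WW=h$ on $\R^2\times\mathbb T^d$. If $\|V\|_{C^1}$ is small, then
\begin{equation}\label{eq:global}
 \partial_uS^V\ge0,\qquad \sym T^V-\tfrac12\partial_uS^V\ge2\theta
\end{equation}
hold everywhere. On the support of $\chi$, this follows from \eqref{eq:theta} by continuity. Elsewhere $\partial_uS^V=\rho'(u)S_u(y^\rho,0)$, and it follows from \eqref{eq:theta} and $0\le\rho'\le1$.

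We write $\|\cdot\|_j$ for the norm of $H^j(\R^2\times\mathbb T^d)$, and put $\|\cdot\|:=\|\cdot\|_0$ and $H^\infty:=\bigcap_jH^j$. Integration by parts gives
\begin{equation}\label{eq:L2}
 (L_VW,W)_{L^2}\ge2\theta\|W\|^2\qquad(W\in H^1).
\end{equation}

\emph{Step 3: the linear equation.}
Put $N:=d+2$, and fix an integer $m'>m+2+N/2$. Let $V\in H^\infty$ satisfy $\|V\|_{m'}\le r$, where $r\leq1$ is so small that \eqref{eq:global} holds. Each of $S^V$ and $T^V$ is the sum of a fixed function with bounded derivatives and a compactly supported function. For $j\ge m'$, the $H^j$-norm of the latter is bounded in terms of $\|V\|_j$. We shall use the standard inequality
\begin{equation}\label{eq:product}
 \|\phi\psi\|\le C\|\phi\|_{i}\|\psi\|_{i'}\qquad(i,i'\ge0,\ i+i'>N/2).
\end{equation}

Let $\alpha$ be a multi-index of order $j$, and let $\alpha_u$ be the number of its $u$-derivatives. We write $\alpha'\succ\alpha$ if $|\alpha'|=j$ and $\alpha'_u>\alpha_u$. For $W\in H^\infty$, Leibniz' rule gives
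\[
 \partial^\alpha(L_VW)=(L_V+\alpha_u\,\partial_uS^V)\,\partial^\alpha W+R'_\alpha+R_\alpha .
\]
Here $R'_\alpha$ consists of the terms in which exactly one derivative, other than $\partial_u$, falls on $S^V$. It involves only the $\partial^{\alpha'}W$ with $\alpha'\succ\alpha$. The remainder $R_\alpha$ is a linear combination of the terms
\[
 (\partial^\sigma S^V)\,\partial^{\alpha-\sigma}W_u\quad(|\sigma|\ge2),\qquad
 (\partial^\sigma T^V)\,\partial^{\alpha-\sigma}W\quad(|\sigma|\ge1).
\]
We take the inner product with $\partial^\alpha W$. By \eqref{eq:L2} and $\partial_uS^V\ge0$,
\begin{equation}\label{eq:main}
 2\theta\|\partial^\alpha W\|\le\|\partial^\alpha(L_VW)\|+C(j)\sum_{\alpha'\succ\alpha}\|\partial^{\alpha'}W\|+\|R_\alpha\| .
\end{equation}
The same inequality holds with $L_V-\epsilon\Delta$ in place of $L_V$, where $\Delta$ is the Laplacian of $\R^2\times\mathbb T^d$ and $\epsilon>0$.

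For fixed $V$ we have $\|R_\alpha\|\le C\|W\|_{j-1}$. By induction, upward on $j$ and downward on $\alpha_u$, we get
\[
 \|W\|_j\le C\|(L_V-\epsilon\Delta)W\|_j\qquad(\epsilon\ge0),
\]
where $C$ depends on $j$ and $V$ but not on $\epsilon$. For $\epsilon>0$, the equation $(L_V-\epsilon\Delta)W=h$ has a solution in $H^\infty$, by \eqref{eq:L2}, the Lax--Milgram theorem and elliptic regularity. A weak limit as $\epsilon\to0$ gives a solution $W\in H^\infty$ of $L_VW=h$. It is unique by \eqref{eq:L2}.

We need two estimates which are uniform in $V$. First let $j\le m'$. In each term of $R_\alpha$, we apply \eqref{eq:product} with $i=m'-|\sigma|$ and with $i'=|\sigma|-2$ or $|\sigma|-1$, respectively. This gives $\|R_\alpha\|\le C\|W\|_{j-1}$ with $C$ independent of $V$ and $r$. Hence
\begin{equation}\label{eq:low}
 \|W\|_{m'}\le C_0\|L_VW\|_{m'} .
\end{equation}

Next let $j>m'$. The terms of $R_\alpha$ with $\sigma\ne\alpha$ are bounded in terms of $\|V\|_{j-1}$ and $\|W\|_{j-1}$. This follows from \eqref{eq:product} with $i=j-1-|\sigma|$ and the same $i'$, since $j-3>N/2$. The terms with $\sigma=\alpha$ have coefficient $1$. In them we write
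\[
 \partial^\alpha S^V=\chi\,(\partial_WS)(y^\rho,\chi V)\,\partial^\alpha V+\cdots,
\]
and similarly for $T^V$. By \eqref{eq:product} again, the omitted part is the sum of a fixed bounded function and a function whose $L^2$-norm is bounded in terms of $\|V\|_{j-1}$. Therefore
\begin{equation}\label{eq:high}
 \|R_\alpha\|\le C_1\|W\|_{C^1}\|\partial^\alpha V\|+\Psi_j\bigl(\|V\|_{j-1}+\|W\|_{j-1}\bigr),
\end{equation}
where $\Psi_j$ is a non-decreasing function. The constant $C_1$ depends only on bounds for $\partial_WS$ and $\partial_WT$, and so is \emph{independent of $j$}. We choose it so that also
\begin{equation}\label{eq:lip}
 \|(L_V-L_{V'})W\|\le C_1\|W\|_{C^1}\|V-V'\|
\end{equation}
holds for any two functions $V,V'$ as above.

\emph{Step 4: iteration.}
Decrease $r$ so that $\|W\|_{m'}\le r$ implies both $C_1\|W\|_{C^1}\le\theta$ and $\|U-U^0\|_{C^m}<\varepsilon$. Choose $\varepsilon'$ so that $C_0\|h\|_{m'}\le r$. Define $W_0:=0$ and
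\[
 L_{W_n}W_{n+1}=h .
\]
By \eqref{eq:low}, all $W_n$ are defined, lie in $H^\infty$, and satisfy $\|W_n\|_{m'}\le r$.

We claim that $\{W_n\}$ is bounded in every $H^j$. Let $|\alpha|=j>m'$, and assume that $\|W_n\|_{j-1}$ and all $\|\partial^{\alpha'}W_n\|$ with $\alpha'\succ\alpha$ are bounded in $n$. Then \eqref{eq:main} and \eqref{eq:high} give
\[
 \|\partial^\alpha W_{n+1}\|\le\tfrac12\|\partial^\alpha W_n\|+C(\alpha).
\]
So $\|\partial^\alpha W_n\|$ is bounded, and the claim follows by the same induction as before. No further smallness of $h$ is used here.

Since $L_{W_n}(W_{n+1}-W_n)=(L_{W_{n-1}}-L_{W_n})W_n$, the inequalities \eqref{eq:L2} and \eqref{eq:lip} give
\[
 \|W_{n+1}-W_n\|\le\tfrac12\|W_n-W_{n-1}\| .
\]
By interpolation, $W_n$ converges in every $H^j$ to a smooth solution $W$ of $L_WW=h$ with $\|W\|_{m'}\le r$. It solves \eqref{eq:W} for $|u|,|v|<\delta$.

The inequality \eqref{eq:L2} also holds on each slice $\R^2\times\{s\}$. So $h(\cdot,s)=0$ implies $W(\cdot,s)=0$. Finally, the constants $r$, $C_0$ and $C_1$ depend only on $m$, $\varepsilon$, $\theta$, $\delta$, the substitutions of Step~1, and bounds for finitely many derivatives of the coefficients on a fixed compact set. With the same substitutions and a slightly smaller $\theta$, the inequalities \eqref{eq:theta} hold for all nearby systems. This proves the last assertion of Proposition~\ref{prop:pde}. \qed

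\end{document}
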